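# Symplectic degenerate flag varieties from one logarithmic form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feigin, Finkelberg and Littelmann described the symplectic degenerate flag varieties by linear algebra. They proved that these varieties are normal local complete intersections with terminal and rational singularities, are Frobenius split, and satisfy a Borel–Weil–Bott theorem. We give a short proof of all of this, for all partial flags at once. The main step is that a product of consecutive Plücker coordinates is the inverse of a logarithmic volume form. The proof constructs no resolution and uses neither Schubert varieties nor monomial bases of representations.

## 1. Introduction

Let $k$ be an algebraically closed field. Let $W=k^{2n}$ have basis $w_1,\dots,w_{2n}$, and put $\bar a=2n+1-a$. Let $G=Sp_{2n}$ be the group preserving $\sum_{a\le n}w_a^*\wedge w_{\bar a}^*$, and let $B$ be its upper triangular Borel subgroup.

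For a dominant weight $\lambda$, let $V_\lambda$ be the Weyl module, with highest weight vector $v_\lambda$. It is irreducible in characteristic $0$. Order the negative root vectors $f_\alpha$ and write $f^{(s)}=\prod f_\alpha^{(s_\alpha)}$ for a product of divided powers. The PBW filtration
$$V_{\le m}=\operatorname{span}\{f^{(s)}v_\lambda:\ |s|\le m\}$$
does not depend on the order. Its associated graded space $V^a_\lambda$ is a module over $G^a=B\ltimes(\mathfrak g/\mathfrak b)$, where $y=\sum y_\alpha f_\alpha$ acts by $\exp(y)=\sum_s y^sf^{(s)}$. Feigin's *degenerate flag variety* is
$$Sp\mathcal F^a_\lambda=\overline{G^a[v_\lambda]}\subset\mathbb P(V_\lambda^a).$$
See [Fe], and [Hag] for these definitions in positive characteristic.

Fix $1\le d_1<\dots<d_\ell=d\le n$, and put
$$d_0=0,\qquad d_{\ell+1}=2n+1-d.$$
Let $G/P$ be the variety of isotropic flags of dimensions $d_1,\dots,d_\ell$. For $1\le i<\ell$, let $\pi_i\in\operatorname{End}W$ kill the $w_a$ with $d_i<a\le d_{i+1}$ and fix the other basis vectors. Put $\psi=\sum_{a\le d}w_a^*\wedge w_{\bar a}^*$. Define a closed subscheme of $M=\prod_{i=1}^\ell \mathrm{Gr}(d_i,W)$ by
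$$X=\{(U_1,\dots,U_\ell):\ \pi_iU_i\subset U_{i+1}\text{ for }i<\ell,\quad \psi|_{U_\ell}=0\}.\tag{1}$$
Each $U_i$ is then isotropic for $\sum_{a\le d_i}w_a^*\wedge w^*_{\bar a}$, which is the pullback of $\psi$ by $\pi_{\ell-1}\cdots\pi_i$. For complete flags, $\pi_i$ is the projection along $w_{i+1}$ and $U_n$ is Lagrangian.

Let $\mathcal U_i$ be the tautological bundles and $L_i=\det\mathcal U_i^*$. For a combination $\lambda=\sum m_i\varpi_{d_i}$ of fundamental weights, put $L_\lambda=\bigotimes L_i^{m_i}$.

**Theorem.**

**(A)** *The scheme $X$ is an integral, normal local complete intersection, hence Cohen–Macaulay and Gorenstein. Its singularities are terminal. They are rational in characteristic $0$, and $X$ is Frobenius split in every characteristic $p>0$.*

**(B)** *$X$ is a flat degeneration of $G/P$.*

**(C)** *The group $G^a$ acts on $X$. For every $\lambda=\sum m_i\varpi_{d_i}$ with $m_i\ge0$, there is an equivariant morphism $\iota_\lambda:X\to\mathbb P(V^a_\lambda)$ with image $Sp\mathcal F_\lambda^a$ and $\iota_\lambda^*\mathcal O(1)=L_\lambda$. If all $m_i>0$, it is an isomorphism onto $Sp\mathcal F^a_\lambda$. In all cases,*
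$$H^0(X,L_\lambda)^*\cong V^a_\lambda\ \text{ as }G^a\text{-modules},\qquad H^j(X,L_\lambda)=0\quad(j>0).$$

This contains the three main theorems of Feigin, Finkelberg and Littelmann [FFL], together with their parabolic versions. Apart from the splitting, those theorems are stated over $\mathbb C$.

### Previous proofs

The proof in [FFL] uses the presentation and monomial bases of $V_\lambda^a$ from [FFoL]. It then constructs a resolution by a tower of $\mathbb P^1$-bundles, classifies the exceptional divisors, and computes their discrepancies.

The shortest earlier route I know is that of Cerulli Irelli and Lanini [CL], extended in [BCFF]. Taking the linear algebra description from [FFL] as given, they identify $X$ with a Schubert variety for $Sp_{4n-2}$. Normality, rational singularities and splitting then follow from the corresponding theorems on Schubert varieties. The complete intersection and terminal properties fail for general Schubert varieties and need a separate argument.

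Cerulli Irelli, Lanini and Littelmann [CLL] identify $V^a_\lambda$ with a Demazure module, which gives the Borel–Weil statement in every characteristic. Hague [Hag] gives another proof of the splitting, starting from a splitting of $G/B$ due to [LMP].

### What is new

The contribution is the proof, which has three ingredients.

- A general criterion (Proposition 1) and one telescoping identity (Lemma 2) give integrality, normality, the complete intersection property, splitting and cohomology vanishing together. Even the dimension of $X$ is a conclusion.
- A Jacobian computation (Lemma 4) shows that the same anticanonical section vanishes to order at least two at singular points. This gives terminality.
- The identification with the orbit closure comes last, from expanding sections in the degeneration parameter. It needs only the definition of $V^a_\lambda$.

We do not reconstruct the auxiliary resolution of [FFL] or the fixed point character formula attached to it.

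Several ideas are borrowed. Splitting by anticanonical sections is due to Mehta and Ramanathan [MR], and logarithmic volume forms are used for cluster varieties in [BMRS, GHK]. Proposition 1(a) is a variant of the conductor and linkage formulas for dualizing sheaves (cf. [PS]). Viewing (1) as the zero scheme of a section follows [CFR]. The minors in Lemma 2 are analogues of the initial minors of total positivity [FZ]. The duality between PBW degree and order of vanishing appears in [Hag, §3.1], following Kumar.

### Standard facts used

Besides Koszul complexes, Serre vanishing, semicontinuity and base change, we use the following four facts. On a normal variety $Y$, we write $\omega_Y$ for the sheaf of rational top forms with no pole along any prime divisor.

1. **Finite duality** [Har, III.6], [KM, Proposition 5.75]. Let $\nu:Y\to M$ be a finite morphism of projective varieties, with $Y$ normal, $M$ smooth and $r=\dim M-\dim Y$. Then $\mathcal Ext^r_M(\nu_*\mathcal O_Y,\omega_M)\cong\nu_*\omega_Y$.
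2. **The Cartier operator** [BK, §1.3]. On a smooth variety in characteristic $p$, there is an additive operator $\mathsf T$ on rational top forms with $\mathsf T(f^p\eta)=f\,\mathsf T(\eta)$. It preserves regularity on every open set and fixes every form $\bigwedge_j dz_j/z_j$.
3. **Kempf's criterion** [KM, Theorem 5.10]. In characteristic $0$, a normal Cohen–Macaulay variety $X$ has rational singularities if $\mu_*\omega_{X'}=\omega_X$ for a resolution $\mu:X'\to X$.
4. **The classical Borel–Weil theorem** [J, II.2 and II.8]. We have $H^0(G/P,L_\lambda)=V_\lambda^*$. The section $\xi$ takes the value $\xi(gv_\lambda)$ in the trivialization given by the frames $(gw_1,\dots,gw_{d_i})$.

## 2. A criterion

Call a nonzero rational top form *logarithmic* if it equals $\pm\bigwedge_{j=1}^N dz_j/z_j$ for some rational functions $z_j$.

Such a form has at most a simple pole along any prime divisor on any normal birational model. Indeed, at the generic point of the divisor write $z_j=u_jz^{e_j}$, with $u_j$ a unit and $z$ a uniformizer. Then $dz_j/z_j=du_j/u_j+e_j\,dz/z$, and $dz\wedge dz=0$.

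Let $X$ be normal and Gorenstein, and let $E$ be a prime divisor on a normal variety mapping properly and birationally to $X$. The *discrepancy* $a(E)$ is the order along $E$ of a local generator of $\omega_X$. The variety $X$ is *terminal* if $a(E)\ge1$ for all exceptional $E$.

In the following proposition, $M$ and $X$ are arbitrary.

**Proposition 1.** *Let $M$ be a smooth projective variety of dimension $N+r$. Let $X\subset M$ be the zero scheme of a section of a vector bundle $\mathcal E$ of rank $r$, and put $\mathcal K=(\omega_M\otimes\det\mathcal E)|_X$. Assume:*

- *$X$ is connected and has an open subscheme $C\cong\mathbb A^N$, with standard volume form $dx$;*
- *a section $\sigma\in H^0(X,\mathcal K^{-1})$ vanishes at every point outside $C$;*
- *the form $\Omega=dx/\sigma(e_0)$ is logarithmic, for some generator $e_0$ of $\mathcal K|_C$.*

*Then:*

*(a) $X$ is an integral, normal local complete intersection of dimension $N$, and $\omega_X\cong\mathcal K$.*

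*(b) $a(E)\ge\operatorname{ord}_E(\sigma)-1$ for every prime divisor $E$ over $X$.*

*(c) In characteristic $p$, the variety $X$ is Frobenius split. If moreover $\mathcal K^{-1}$ is ample, then $H^j(X,L)=0$ for all $j>0$ and all globally generated line bundles $L$.*

*Proof.* (a) Let $Y$ be the normalization of the reduced closure of $C$, and let $\nu:Y\to X$ be the natural map. We show that $\nu^\sharp:\mathcal O_X\to\nu_*\mathcal O_Y$ is an isomorphism by constructing its inverse.

The Koszul complex $\Lambda^\bullet\mathcal E^*$ maps to $\mathcal O_X$, and hence to $\nu_*\mathcal O_Y$. Apply $R\mathcal Hom_M(-,\omega_M)$ to this composite and take cohomology in degree $r$. Whether or not the Koszul complex is exact, it yields
$$\operatorname{coker}\bigl(\omega_M\otimes\Lambda^{r-1}\mathcal E\to\omega_M\otimes\Lambda^r\mathcal E\bigr)=\mathcal K.$$
By finite duality, we obtain an $\mathcal O_X$-linear map
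$$\theta:\nu_*\omega_Y\to\mathcal K.$$
Along $C$, the zero scheme has codimension $r$ and $\nu$ is an isomorphism, so the Koszul complex resolves $\nu_*\mathcal O_Y$. Thus $\theta|_C$ is an isomorphism. Units on $\mathbb A^N$ are constant, so after rescaling $\theta$ we have $\theta(dx)=e_0$.

In the other direction, define
$$\kappa:\nu^*\mathcal K\to\omega_Y,\qquad e\mapsto\sigma(e)\,\Omega .$$
This is regular on $C$, where $\kappa(e_0)=dx$. It is also regular along every prime divisor outside $C$, because there $\sigma$ vanishes and $\Omega$ has at most a simple pole.

Twisting $\theta\circ\nu_*\kappa$ by $\mathcal K^{-1}$ gives an $\mathcal O_X$-linear map
$$\rho:\nu_*\mathcal O_Y\to\mathcal O_X$$
which is the identity over $C$. Since $Y$ is integral, $\nu^\sharp\rho=\mathrm{id}$ everywhere. Hence $\rho(1)\neq0$, and
$$\rho(1)^2=\rho\bigl(\nu^\sharp\rho(1)\bigr)=\rho(1).$$
As $X$ is connected, this nonzero idempotent equals $1$. Therefore $\rho\nu^\sharp=\mathrm{id}$ as well.

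So $X=Y$ is integral and normal of codimension $r$. It is locally cut out by $r$ equations, so it is a local complete intersection. The maps $\kappa$ and $\theta$ are mutually inverse on $C$, hence everywhere. In particular,
$$h\,\Omega\ \text{ generates }\omega_X\text{ locally, where $h$ is a local equation of }D=\operatorname{div}\sigma.\tag{2}$$

(b) By (2), $a(E)=\operatorname{ord}_Eh+\operatorname{ord}_E\Omega\ge\operatorname{ord}_E(\sigma)-1$.

(c) For a rational function $f$, put $\varphi(f)=\mathsf T(f\Omega)/\Omega$. Then $\varphi(1)=1$. In terms of the local generator $\eta=h\Omega$,
$$\varphi(f)=\mathsf T(fh^{p-1}\eta)/\eta .$$
If $fh^{p-1}$ is regular, then $\varphi(f)$ is regular on the smooth locus, hence regular by normality. Writing $F$ for Frobenius, we see that $\varphi$ splits the composite
$$\mathcal O_X\to F_*\mathcal O_X\subset F_*\mathcal O_X((p-1)D).$$
In particular, $X$ is Frobenius split. Tensoring with $L$ embeds $H^j(X,L)$ in $H^j(X,A)$, where $A=L^p((p-1)D)$. In the same way, $H^j(X,A)$ embeds in $H^j(X,A^{p^e})$ for all $e$. If $D$ is ample and $L$ is globally generated, then $A$ is ample, and Serre vanishing finishes the proof. ∎

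## 3. The logarithmic form on $X$

We return to the scheme (1) and check the hypotheses of Proposition 1. The scheme $X$ is the zero scheme of the evident section of
$$\mathcal E=\bigoplus_{i<\ell}\mathcal Hom(\mathcal U_i,W/\mathcal U_{i+1})\ \oplus\ (\Lambda^2\mathcal U_\ell)^* .$$
Put $r=\operatorname{rk}\mathcal E$ and $N=\dim M-r$. The summands of $\mathcal E$ have determinants $L_i^{2n-d_{i+1}}\otimes L_{i+1}^{d_i}$ and $L_\ell^{d-1}$, while $\omega_M=\bigotimes L_i^{-2n}$. Hence
$$\mathcal K^{-1}=\bigotimes_{i=1}^\ell L_i^{\,d_{i+1}-d_{i-1}},\tag{3}$$
which is ample.

**Connectedness.** A proper surjection with connected base and connected fibres has connected source. Flags of $\psi$-isotropic subspaces $T_1\subset\dots\subset T_d$, with $\dim T_j=j$, are built by successive choices in the projective spaces $\mathbb P(T_j^\perp/T_j)$. These are nonempty because $j<n$. So such flags form a connected set, and therefore so do the possible $U_\ell=T_d$.

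Given $U_{i+1}$, the choices of $U_i$ form the nonempty Grassmannian $\mathrm{Gr}(d_i,\pi_i^{-1}U_{i+1})$. By descending induction, $X$ is connected.

**The open cell.** Put $R_i=\langle w_a:a>d_i\rangle$. Let $C\subset X$ be the open subscheme where $U_i\cap R_i=0$ for all $i$. There $U_i$ has a unique frame
$$w_b+\sum_{a>d_i}x^i_{ab}w_a\qquad(1\le b\le d_i).\tag{4}$$
In these coordinates, (1) becomes the $r$ independent linear equations
$$x^i_{ab}=x^{i+1}_{ab}\quad(i<\ell,\ b\le d_i,\ a>d_{i+1}),\qquad x^\ell_{\bar bc}=x^\ell_{\bar cb}\quad(b<c\le d).$$
So we may drop the superscripts, and $C\cong\mathbb A^N$ has coordinates $x_{ab}$ indexed by
$$S=\{(a,b):\ 1\le b\le d_i<a\text{ for some }i\le\ell,\quad a+b\le 2n+1\}.$$
Any other entry $x_{ab}$ of (4) has $\bar a<b$. It equals the coordinate $x_{\bar b\bar a}$, which lies in an earlier column.

**The section.** Let $q_{ij}\in H^0(X,L_i)$ be the Plücker coordinate of $U_i$ on the consecutive rows $j+1,\dots,j+d_i$. Define
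$$\sigma=\prod_{i=1}^\ell\ \prod_{j=d_{i-1}}^{d_{i+1}-1}q_{ij}.$$
By (3), this is a section of $\mathcal K^{-1}$. On $C$, we regard $q_{ij}$ and $\sigma$ as polynomials by using the frames (4).

**Lemma 2.** *The polynomial $\sigma$ is nonzero, and $dx/\sigma$ is logarithmic.*

*Proof.* For $(a,b)\in S$, let $\Delta_{a,b}$ be the minor of the array $x$ on rows $a,\dots,a+b-1$ and columns $1,\dots,b$. Put $\Delta_{a,0}=1$. Order $S$ by columns from left to right, and within each column from bottom to top.

The top right entry of the minor $\Delta_{a,b}$ is $x_{ab}$, and all its other entries are earlier coordinates. So the Jacobian matrix of the $\Delta_{a,b}$ is triangular, with diagonal entries
$$\partial\Delta_{a,b}/\partial x_{ab}=\pm\Delta_{a+1,b-1}.$$
By induction on $b$, all these minors are nonzero. Hence
$$\bigwedge_{(a,b)\in S}\frac{d\Delta_{a,b}}{\Delta_{a,b}}=\pm\prod_{(a,b)\in S}\frac{\Delta_{a+1,b-1}}{\Delta_{a,b}}\;dx .\tag{5}$$

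Group the factors by their last row $m=a+b-1\le2n$. The pair $(m+1-b,b)$ lies in $S$ exactly when
$$1\le b\le b_m:=\max_{0\le i\le\ell}\min(d_i,m-d_i).$$
So the $m$-th group telescopes to $1/\Delta_{m+1-b_m,\,b_m}$.

The maximum defining $b_m$ is attained at a $d_i$ nearest to $m/2$. If $m<d_1$, then $b_m=0$ and the group contributes $1$. Every other $m\le 2n$ is uniquely of the form $d_i+j$ with $1\le i\le\ell$ and $d_{i-1}\le j<d_{i+1}$. For such $m$ we have $b_m=\min(d_i,j)$.

If $j\ge d_i$, the surviving minor is $\Delta_{j+1,d_i}=q_{ij}$. If $j<d_i$, it is $\Delta_{d_i+1,j}$. This equals $\pm q_{ij}$, as one sees by expanding $q_{ij}$ along the unit rows $j+1,\dots,d_i$. Thus (5) equals $\pm dx/\sigma$. ∎

For example, for complete flags with $n=2$, the minors are $x_{41}$, $x_{31}$, $x_{21}$ and $x_{31}^2-x_{32}x_{41}$. Up to sign, $\sigma$ is the product of the last three.

**Where $\sigma$ vanishes.** Let $U$ be a point of $X$, not necessarily closed, and work over its residue field. Let $\delta_i$ be the dimension of the cokernel of the projection of $U_i$ to the coordinates $d_{i-1}+1,\dots,d_i$. Put $\delta(U)=\sum_i\delta_i$.

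**Lemma 3.** *We have*
$$\dim(U_i\cap R_i)\le\delta_1+\dots+\delta_i.\tag{6}$$
*Moreover, a local equation of $\sigma$ at $U$ lies in $\mathfrak m_U^{\delta(U)}$. In particular, $\sigma$ vanishes at every point outside $C$.*

*Proof.* Let $I_i$ be the projection of $U_i$ to the first $d_i$ coordinates, and put $I_0=0$. The inclusion $\pi_{i-1}U_{i-1}\subset U_i$ gives $I_{i-1}\subset I_i$. Projecting $I_i$ further to the coordinates $d_{i-1}+1,\dots,d_i$ kills $I_{i-1}$ and has rank $d_i-d_{i-1}-\delta_i$. Thus
$$\dim I_i-\dim I_{i-1}\ge d_i-d_{i-1}-\delta_i.$$
Summing gives (6).

The square matrix defining $q_{i,d_{i-1}}$ contains the rows $d_{i-1}+1,\dots,d_i$ of a local frame of $\mathcal U_i$. It therefore has corank at least $\delta_i$ at $U$, so its determinant lies in $\mathfrak m_U^{\delta_i}$. Multiplying over $i$ gives the second assertion. Finally, (6) shows that $\delta(U)\ge1$ outside $C$. ∎

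All hypotheses of Proposition 1 now hold. So $X$ is an integral, normal local complete intersection of dimension $N$. In characteristic $p$, it is Frobenius split, and $H^j(X,L_\lambda)=0$ for $j>0$ whenever all $m_i\ge0$.

## 4. Terminal and rational singularities

**Lemma 4.** *If $U$ is a singular closed point of $X$, then $\delta(U)\ge2$.*

*Proof.* Let $J$ be the Gram matrix of $\psi$. Every tangent vector to $M$ at $U$ has the form $((1+\varepsilon A_i)U_i)_i$ with $A_i\in\operatorname{End}W$. The differential of the equations (1) sends it to the maps and the alternating form
$$\pi_iA_i-A_{i+1}\pi_i:\ U_i\to W/U_{i+1}\quad(i<\ell),\qquad (JA_\ell+A_\ell^{T}J)|_{U_\ell\times U_\ell}.$$

Since $U$ is singular, some nonzero functional on the fibre $\mathcal E_U$ kills the image of this differential. Its components are matrices $\eta_i$, for $i<\ell$, with $\operatorname{im}\eta_i\subset U_i$ and $\eta_iU_{i+1}=0$, together with an element of $\Lambda^2U_\ell$. Using $u\wedge v\mapsto vu^T-uv^T$, regard the last component as an alternating matrix $\eta_\ell$ with image in $U_\ell$. The condition is that, for all $A_1,\dots,A_\ell$,
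$$\sum_{i<\ell}\operatorname{tr}\bigl(\eta_i(\pi_iA_i-A_{i+1}\pi_i)\bigr)+\operatorname{tr}(\eta_\ell JA_\ell)=0 .$$
Writing $\pi_\ell=J$ and $\pi_0=\eta_0=0$, this says
$$\eta_j\pi_j=\pi_{j-1}\eta_{j-1}\qquad(1\le j\le\ell).\tag{7}$$
Let $i$ be the least index with $\eta_i\ne0$. Then $\eta_i\pi_i=0$.

*Case $i=\ell$.* Transposing $\eta_\ell J=0$ gives $J\eta_\ell=0$, so $\operatorname{im}\eta_\ell\subset U_\ell\cap R_\ell$. A nonzero alternating matrix has rank at least $2$. Hence $\delta(U)\ge2$ by (6).

*Case $i<\ell$.* The nonzero map $\eta_i$ kills $U_{i+1}+\operatorname{im}\pi_i$, which has codimension $\delta_{i+1}$ in $W$. So $\delta_{i+1}\ge1$.

Put $\Pi'=\pi_{\ell-1}\cdots\pi_{i+1}$ and $\Pi=\Pi'\pi_i$. Repeated use of (7) gives
$$\Pi\eta_i=\eta_\ell J\Pi'.$$
Multiplying on the right by $\pi_i$ gives $\eta_\ell J\Pi=0$. Since $\Pi$ is diagonal, transposing gives $\Pi J\eta_\ell=0$. Consequently,
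$$\Pi J\Pi\,\eta_i=\Pi J\eta_\ell J\Pi'=0 .$$
The matrix $\Pi J\Pi$ is the Gram matrix of $\sum_{a\le d_i}w_a^*\wedge w_{\bar a}^*$, so its kernel lies in $R_i$. Thus $0\ne\operatorname{im}\eta_i\subset U_i\cap R_i$, and (6) gives $\delta_1+\dots+\delta_i\ge1$. Together with $\delta_{i+1}\ge1$, this gives $\delta(U)\ge2$. ∎

*End of the proof of (A).* Let $E$ be an exceptional divisor over $X$, and let $U$ be the generic point of its image.

If $X$ is smooth at $U$, then $a(E)\ge1$. Indeed, a morphism contracting $E$ is not étale along $E$, so its Jacobian vanishes there.

If $X$ is singular at $U$, then Lemma 4, applied to a general closed point of $\overline{\{U\}}$, gives $\delta(U)\ge2$. Lemma 3 gives $\operatorname{ord}_E\sigma\ge2$, and Proposition 1(b) gives $a(E)\ge1$. Hence $X$ is terminal.

In characteristic $0$, let $\mu:X'\to X$ be any resolution. All discrepancies are nonnegative, so $\mu_*\omega_{X'}=\omega_X$. By Kempf's criterion, the singularities of $X$ are rational. ∎

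## 5. The degeneration and the Borel–Weil–Bott theorem

The negative root vectors of $\mathfrak g$ outside $\mathfrak p=\operatorname{Lie}P$ are indexed by $(a,b)\in S$. In terms of matrix units, they are $E_{ab}\pm E_{\bar b\bar a}$ if $a<\bar b$, and $E_{ab}$ if $a=\bar b$. Let $\mathfrak u\cong\mathfrak g/\mathfrak p$ be their span. Taking matrix entries, $y\mapsto(y_{ab})_{(a,b)\in S}$, identifies $\mathfrak u$ with $C$. In particular, $\dim G/P=N$.

*Proof of (B).* Define $\mathcal X\subset M\times\mathbb A^1$ by replacing $\pi_i$ and $\psi$ in (1) with
$$\pi_i(t)=\pi_i+t(1-\pi_i),\qquad\psi_t=\psi+t\sum_{d<a\le n}w_a^*\wedge w^*_{\bar a}.$$
The fibre at $t=0$ is $X$, and the fibre at $t=1$ is $G/P$.

For $t\ne0$, let $\tau_i$ fix $w_1,\dots,w_{d_i}$ and act on $R_i$ by $t^{-1}$. Then
$$\pi_i(t)\tau_i=\tau_{i+1},\qquad \tau_\ell^*\psi_t=t^{-1}\psi_1.$$
So $(U_i)\mapsto(\tau_iU_i)$ gives an isomorphism
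$$G/P\times\mathbb G_m\ \cong\ \mathcal X|_{t\ne0},\tag{8}$$
and the $\tau_i$ identify the tautological bundles on the two sides.

The construction is defined over $\mathbb Z[t]$. By (A) and (8), every geometric fibre has codimension $r$ in $M$. So the $r$ local equations of $\mathcal X$ form a regular sequence on every fibre. By the local flatness criterion [Mat, Corollary to Theorem 22.5], $\mathcal X$ is flat over $\mathbb Z[t]$. ∎

*Proof of (C).* Section 3 gives $H^{>0}(X,L_\lambda)=0$ in characteristic $p$. Semicontinuity over $\mathbb Z$ gives the same vanishing in characteristic $0$.

Now work over $k[t]$. The vanishing holds on the fibres near $t=0$, hence on all fibres by (8). By cohomology and base change, every section of $L_\lambda$ on $X$ extends to $\mathcal X$, and
$$\dim H^0(X,L_\lambda)=\dim H^0(G/P,L_\lambda)=\dim V_\lambda=\dim V^a_\lambda.\tag{9}$$

Order the negative root vectors so that those in $\mathfrak p$ come last. Their positive divided powers kill $v_\lambda$, so $V_{\le m}$ is spanned by the $f^{(s)}v_\lambda$ with $s\in\mathbb N^S$ and $|s|\le m$. For $y\in\mathfrak u$, let
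$$g(y)=\prod_{\alpha\in S}\exp(y_\alpha f_\alpha)\in G$$
be the ordered product of root subgroup elements. Then $g(ty)=1+ty+O(t^2)$, and $g(y)v_\lambda=\sum_sy^sf^{(s)}v_\lambda$ in $V_\lambda$.

The vectors $\tau_i\,g(ty)w_b$, for $b\le d_i$, are polynomial in $(y,t)$. Their first $d_i$ coordinates form a unitriangular matrix. They therefore define a morphism $\Phi:\mathfrak u\times\mathbb A^1\to\mathcal X$ and a trivialization of $\Phi^*L_\lambda$. At $t=0$, they are the frames (4) with $x=y$.

Take $u\in H^0(X,L_\lambda)$ and extend it to a section $\tilde u$ on $\mathcal X$. By (8) and the classical Borel–Weil theorem, over $t\ne0$ it is a finite sum $\tilde u=\sum_{m\in\mathbb Z}t^{-m}\xi_m$ with $\xi_m\in V_\lambda^*$. Hence
$$\Phi^*\tilde u=\sum_m t^{-m}\,\xi_m\bigl(g(ty)v_\lambda\bigr)=\sum_{m,s}t^{|s|-m}\,y^s\,\xi_m\bigl(f^{(s)}v_\lambda\bigr).$$
This is a polynomial in $(y,t)$, and distinct pairs $(m,s)$ give distinct monomials. So $\xi_m$ kills $V_{\le m-1}$, and it induces a functional $\bar\xi_m$ on $V_{\le m}/V_{\le m-1}$. Put $\bar\xi=\sum_{m\ge0}\bar\xi_m\in(V^a_\lambda)^*$. Setting $t=0$ gives
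$$u|_C(y)=\bar\xi\bigl(\exp(y)v_\lambda\bigr),\tag{10}$$
where $\exp(y)$ now acts on $V^a_\lambda$.

Restriction to $C$ is injective because $X$ is integral. By (10), it embeds $H^0(X,L_\lambda)$ in the image of the linear map
$$(V^a_\lambda)^*\to k[\mathfrak u],\qquad\bar\xi\mapsto\bar\xi(\exp(y)v_\lambda).$$
By (9), this map is injective and its image is exactly $H^0(X,L_\lambda)$. So (10) defines an isomorphism $H^0(X,L_\lambda)\cong(V^a_\lambda)^*$.

The bundle $L_\lambda$ is globally generated. By (10), its complete linear system defines a morphism $\iota_\lambda:X\to\mathbb P(V^a_\lambda)$ whose restriction to $C$ is
$$y\mapsto[\exp(y)v_\lambda].$$
The subgroup $H=B\ltimes(\mathfrak p/\mathfrak b)$ fixes $[v_\lambda]$. Under the identification $C=\mathfrak g/\mathfrak p=G^a/H$, this restriction is therefore the orbit map. Since $C$ is dense in the projective variety $X$, the image of $\iota_\lambda$ is $Sp\mathcal F^a_\lambda$.

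If all $m_i>0$, then $L_\lambda$ is very ample, so $\iota_\lambda$ identifies $X$ with $Sp\mathcal F^a_\lambda$. In particular, the action of $G^a$ on $C=G^a/H$ extends to $X$. For arbitrary $m_i\ge0$, the morphism $\iota_\lambda$ is equivariant on $C$, hence on $X$. The isomorphism $\iota_\lambda^*:(V^a_\lambda)^*\to H^0(X,L_\lambda)$ is therefore an isomorphism of $G^a$-modules. ∎
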